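# A FLOOR UNDER THE FINE-TUNING PRICE OF SUPERSYMMETRY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Relations between the mass parameters of the MSSM can reduce the sensitivity of $M_Z$ to those parameters to order one. We show that they cannot do the same for its sensitivity to the strong coupling. With all leading logarithms resummed, this sensitivity is a positive-definite form in the weak-scale stop masses, stop mixing and gluino mass, up to explicit wino and bino terms. The resulting lower bound on the fine-tuning price holds for arbitrary non-universalities, phases, and linear or non-linear relations among the mass parameters. For GUT-scale mediation, 2 TeV stops and a 2.2 TeV gluino, the price is at least 400 if the gaugino masses are universal. Including the $SU(2)$ coupling gives a price of at least 190 for any wino and higgsino masses, provided the bino and the pseudoscalar are not much heavier than the stops. A sum rule extends the analysis to the string dilaton and to large $\tan\beta$. We identify the hierarchical spectra for which the bounds lose their force.

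## 1 Introduction

Oscar Wilde's cynic knew the price of everything. Students of supersymmetry are less fortunate: the fine-tuning prices quoted for a single spectrum can differ by a factor of a hundred.

The main reason was identified by Chankowski, Ellis, Olechowski and Pokorski [1]. They studied the logarithmic sensitivity [2] of $M_Z$ to the input mass parameters of the Minimal Supersymmetric Standard Model (MSSM). A linear relation between $\mu_0$ and $M_{1/2}$ or $A_0$ could bring the price down to order one. They concluded that convincing upper limits on sparticle masses must wait for a theory of such relations.

Many further discounts have since been found. They include the scalar focus point [3] and its gaugino counterparts [4], for which values near 10 have been reported after LHC constraints [5]. Models with a single mass parameter have a sensitivity of order one [6]. It has also been argued [7,8] that suitable correlations reduce the price to the weak-scale measure $\Delta_{EW}$, which can be 10–30 with stops of a few TeV. This remains the standard correlation-independent estimate [9].

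These discounts leave out the dimensionless couplings. Sensitivity to them has been studied in particular models [10,11,12]. Closest to our work, Romanino and Strumia [11] showed that the scalar focus point of minimal supergravity exchanges sensitivity to $m_0$ for sensitivity to $h_t$ and $\alpha_3$. This leaves open whether a better choice of relations could remove those sensitivities too. There are only a few more conditions to satisfy, and many mass ratios with which to satisfy them.

We show that a positivity property prevents this. Our bounds concern the price with the couplings counted among the inputs. For the mass parameters alone no such bound exists at leading-logarithmic order, because of the single-parameter models.

In Section 2 we obtain the coupling sensitivities in closed form. In Section 3 we prove the positivity property and find the smallest possible sensitivity to $g_3$. Section 4 treats arbitrary gaugino masses, and Section 5 compares the results with earlier discounts. Section 6 covers unified couplings, string-inspired models and large $\tan\beta$. Section 7 examines higher-order corrections, and we conclude in Section 8.

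## 2 Measure of Fine Tuning and One-Loop Evolution

We work in the decoupling limit. Let $m^2$ be the smaller eigenvalue of the Higgs mass matrix

$$
\begin{pmatrix} m_{H_u}^2+|\mu|^2 & -B\mu\\ -(B\mu)^* & m_{H_d}^2+|\mu|^2\end{pmatrix}
\tag{1}
$$

at a fixed scale $Q$ near the stop masses. We choose $B\mu>0$ at the point under study, denote the eigenvector by $(s_\beta,c_\beta)$, and set $M_A^2=B\mu/s_\beta c_\beta$. As in [13], radiative corrections to the quartic coupling are included by writing the minimization condition as $-2m^2=M_h^2$, with $M_h=125$ GeV. For an input parameter $p$ at the mediation scale $\Lambda$ we define

$$
D_p=\frac{\partial(-2m^2)}{\partial\ln p^2},\qquad
\Delta_p=\frac{D_p}{M_h^2},\qquad \Delta=\max_p|\Delta_p| .
\tag{2}
$$

Then $\Delta_p=\partial\ln M_Z/\partial\ln p$, the normalization of [1], up to terms not enhanced by $M_{SUSY}^2/M_h^2$.

We allow $\mu_0$ and all the soft terms at $\Lambda$ to be arbitrary functions of any set of parameters. The remaining inputs are $h_t$ and $g_{1,2,3}$ at $\Lambda$, whose derivatives we call $D_t$ and $D_i$. They are taken at fixed values of the mass parameters at $\Lambda$. We relax this in Section 5, and tie the couplings together in Section 6.

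The eigenvalue equation and first-order perturbation theory give

$$
m_{H_u}^2=m^2-|\mu|^2+c_\beta^2M_A^2 ,
\tag{3}
$$

$$
\delta m^2=s_\beta^2\,\delta m_{H_u}^2+c_\beta^2\,\delta m_{H_d}^2
+\left(|\mu|^2-s_\beta^2c_\beta^2M_A^2\right)\delta\ln|\mu|^2
-2s_\beta c_\beta\,{\rm Re}(\mu\,\delta B).
\tag{4}
$$

In (4) we have used the fact that the phase of $\mu$ does not run.

The evolution variable $t$ runs from 0 at $\Lambda$ to $T=\ln(\Lambda^2/Q^2)$ at $Q$. We put $a_i=g_i^2/16\pi^2$ and $Y=h_t^2/16\pi^2$, and neglect the other Yukawa couplings until Section 6. With $\Omega=m_Q^2+m_U^2+m_{H_u}^2$, where $m_{Q,U}$ are the stop soft masses, the one-loop equations [14] are

$$
\begin{aligned}
&\dot a_i=-b_ia_i^2,\qquad \dot M_i=-b_ia_iM_i,\qquad \dot Y=Y\Big(\sum c_ia_i-6Y\Big),\\
&\dot A_t=-\sum c_ia_iM_i-6YA_t,\qquad
\dot\Omega=2\sum c_ia_i|M_i|^2-6Y(\Omega+|A_t|^2),\\
&\dot m_{H_u}^2=\sum c_i^Ha_i|M_i|^2-3Y(\Omega+|A_t|^2)-\tfrac3{10}a_1S_Y,\\
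&\dot m_{H_d}^2=\sum c_i^Ha_i|M_i|^2+\tfrac3{10}a_1S_Y,\\
&\frac{d\ln|\mu|^2}{dt}=\sum c_i^Ha_i-3Y,\qquad \dot B=-\sum c_i^Ha_iM_i-3YA_t .
\end{aligned}
\tag{5}
$$

Here $b_i=(33/5,1,-3)$, $c_i=(13/15,3,16/3)$ and $c_i^H=(3/5,3,0)$. The hypercharge trace $S_Y$ of the scalar masses squared runs in proportion to $a_1$.

We write the standard solution [15] in a form that is easy to differentiate. Let $\bar A(t)$ and $\bar\Omega(t)$ be the solutions for $Y=0$ with the same initial values, and define

$$
E(t)=\exp\int_0^t\sum c_ia_i\,dt',\qquad n(t)=1+6Y_0\int_0^tE\,dt' .
$$

Then $Y=Y_0E/n$, $A_t=\bar A-j$ and $\Omega=\bar\Omega-W$, where

$$
j=\frac{6Y_0}{n}\int_0^tE\bar A\,dt',\qquad
W=\frac{6Y_0}{n}\int_0^tE\,(\bar\Omega+|\bar A|^2)\,dt'-|j|^2 .
\tag{6}
$$

Indeed, differentiation gives $\dot n/n=6Y$, $dj/dt=6YA_t$ and $\dot W=6Y(\Omega+|A_t|^2)$. The Yukawa terms in (5) therefore contribute $-W/2$ to $m_{H_u}^2$, $-j/2$ to $B$, and $-\frac12\ln n$ to $\ln|\mu|^2$.

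From now on, masses, couplings, $n$, $j$ and $W$ written without an argument are evaluated at $t=T$. We use the positive, unnormalized average

$$
\langle f\rangle=6Ys_\beta^2\int_0^T\frac{E(t)}{E(T)}\,f(t)\,dt .
\tag{7}
$$

Consider a variation of the inputs, and put $\phi(t)=\delta\ln[Y_0E(t)]$. Define also $\hat A(t)=\bar A(t)-j$ and $\hat\Omega(t)=\bar\Omega(t)-W$. Varying (6) gives

$$
\begin{aligned}
s_\beta^2\,\delta\ln n&=\langle\phi\rangle,\qquad
s_\beta^2\,\delta j=\langle\phi\hat A+\delta\bar A\rangle,\\
s_\beta^2\,\delta W&=\big\langle\phi\,(\hat\Omega+|\hat A|^2)+\delta\bar\Omega+2{\rm Re}(\hat A^*\delta\bar A)\big\rangle .
\end{aligned}
\tag{8}
$$

The hatted functions equal $A_t$ and $\Omega$ at $t=T$, and they run with the gauge terms alone. Hence they are fixed by weak-scale masses:

$$
\hat A=A_t+\sum G_iM_i,\qquad \hat\Omega=\Omega-\sum L_i|M_i|^2,
$$

$$
\rho_i(t)=\frac{a_i(t)}{a_i}=\frac1{1-b_ia_i(T-t)},\qquad
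G_i=\frac{c_i}{b_i}(\rho_i-1),\qquad L_i=\frac{c_i}{b_i}(\rho_i^2-1).
\tag{9}
$$

We now introduce

$$
\sigma=m_Q^2+m_U^2+m^2,\qquad X_t=A_t-\mu^*\cot\beta,\qquad X(t)=X_t+\sum G_iM_i .
$$

Inserting (8) in (4), and using (3) in the form $\Omega=\sigma-|\mu|^2+c_\beta^2M_A^2$, we find that $M_A$ cancels. The terms containing $\mu$ complete the square $|X|^2$. The Yukawa-induced part of $-2\delta m^2$ is thus

$$
\big\langle\phi P+\delta\bar\Omega+2{\rm Re}(X^*\delta\bar A)\big\rangle,
\qquad P(t)=\sigma+|X|^2-\sum L_i|M_i|^2 .
\tag{10}
$$

For the top Yukawa coupling, $\phi=1$ and $\delta\bar A=\delta\bar\Omega=0$.

The contribution of each gauge group to the purely gauge evolution depends on $a_i(0)$ only through $a_i(0)t$. On that contribution $\partial/\partial\ln a_i(0)$ therefore acts as $t\,d/dt$, so that

$$
\phi=\phi_i\equiv c_ia_i\,t\rho_i,\qquad \delta\bar A=-\phi_i\rho_iM_i,\qquad \delta\bar\Omega=2\phi_i\rho_i^2|M_i|^2 .
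$$

The gauge terms in the last three lines of (5) are treated in the same way. We obtain

$$
\begin{aligned}
D_t&=\langle P\rangle,\\
D_i&=\big\langle\phi_i\big[P+2\rho_i^2|M_i|^2-2\rho_i{\rm Re}(X^*M_i)\big]\big\rangle
-2c_i^Ha_iT\,R_i-\tfrac35\delta_{i1}a_1T\,S_Y\cos2\beta ,
\end{aligned}
\tag{11}
$$

where

$$
R_i=|M_i|^2+|\mu|^2+\sin2\beta\;{\rm Re}(\mu M_i)-\tfrac14M_A^2\sin^22\beta .
$$

These formulae are exact consequences of (5). Only weak-scale masses appear in them, so they hold whatever relations produced the spectrum.

## 3 Results for Low and Intermediate $\tan\beta$

Since $c_3^H=0$, completing the square in (11) gives

$$
D_3=\Big\langle\phi_3\Big[\sigma+|X-\rho_3M_3|^2+\frac{25\rho_3^2-16}{9}|M_3|^2-L_2|M_2|^2-L_1|M_1|^2\Big]\Big\rangle .
\tag{12}
$$

Define

$$
N=\langle\phi_3\rangle>0,\qquad \kappa_{1,2}=\frac{\langle\phi_3L_{1,2}\rangle}{N},\qquad \kappa_3=\frac{\langle\phi_3(25\rho_3^2-16)\rangle}{9N}.
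$$

Our main result is that, for all complex values of the mass parameters,

$$
\boxed{\;M_h^2\,\Delta\;\ge\;D_3\;\ge\;N\left[\sigma+\kappa_3|M_3|^2-\kappa_2|M_2|^2-\kappa_1|M_1|^2\right]\;}
\tag{13}
$$

with

$$
\kappa_3\;\ge\;1-2d+\frac9{17}d^2,\qquad d=1-\frac{\alpha_3(\Lambda)}{\alpha_3(Q)} .
\tag{14}
$$

The right-hand side of (14) is positive for $d\le0.59$. For TeV-scale sparticles this covers every mediation scale up to the reduced Planck mass.

Inequality (13) follows by dropping the square in (12). The sign of $\kappa_3$ needs an argument, because its integrand is negative for $\rho_3<4/5$. This is most of the range of $t$ in a GUT-scale model.

To prove (14), use $\rho=\rho_3$ as the integration variable. It increases from $\rho_0=1-d$ to 1. We have $dt\propto d\rho/\rho^2$ and $\phi_3\propto\rho-\rho_0$. Also $E\propto\rho^{16/9}E_w$, where the electroweak factor $E_w$ increases with $t$. Hence

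$$
\phi_3E\,dt\;\propto\;(\rho-\rho_0)^{7/9}\,\Big[(1-\rho_0/\rho)^{2/9}E_w\Big]\,d\rho .
$$

Both $\rho^2$ and the factor in square brackets are increasing. By Chebyshev's integral inequality, deleting that factor can only lower the normalized mean of $\rho^2$.

Now write $\rho=1-d(1-u)$. The remaining weight is $u^{7/9}$ on $[0,1]$, for which $1-u$ and $(1-u)^2$ have means $9/25$ and $81/425$. Therefore

$$
\kappa_3\ge\frac{25}9\Big(1-\frac{18}{25}d+\frac{81}{425}d^2\Big)-\frac{16}9 ,
$$

which is (14). Thus no choice of $A_t$, $\mu$, $B$ or $M_3$ can cancel the stop contribution to $D_3$.

For numerical values we take $Q=2$ TeV and $T=60$, so that $\Lambda\simeq2\times10^{16}$ GeV, with

$$
a_i(0)=1/330,\qquad Ys_\beta^2=1/240 .
\tag{15}
$$

These correspond to $\alpha_{1,2,3}^{-1}(Q)=(57.8,\,31.0,\,11.9)$ and $h_ts_\beta=0.81$. With $x=t/T$,

$$
\rho_1=\frac{11}{5+6x},\quad \rho_2=\frac{13}{11+2x},\quad \rho_3=\frac5{11-6x},\qquad
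\langle f\rangle=\frac32\int_0^1\rho_3^{16/9}\rho_2^{-3}\rho_1^{-13/99}f\,dx .
$$

Each average in (11) has the form $C_{XX}\,\sigma+\sum_{a,b} C_{ab}z_a^*z_b$, where $z=(X_t,M_3,M_2,M_1)$ and $C$ is real and symmetric. Table 1 gives the coefficients from the five-point Gauss–Legendre rule. At its nodes the weight $E(t)/E(T)$ equals 0.1455, 0.1995, 0.3271, 0.5708 and 0.8847.

| $ab$ | $D_t$ | $D_3$ | $D_2$ | $D_1$ |
|---|---:|---:|---:|---:|
| $XX$ | 0.5992 | 0.6785 | 0.1893 | 0.0330 |
| $X3$ | 0.2726 | −0.3519 | 0.0669 | 0.0125 |
| $X2$ | 0.1031 | 0.0669 | −0.1744 | 0.0043 |
| $X1$ | 0.0218 | 0.0125 | 0.0043 | −0.0386 |
| $33$ | −0.2806 | 0.3749 | −0.0804 | −0.0145 |
| $22$ | −0.1864 | −0.1256 | 0.3199 | −0.0080 |
| $11$ | −0.0540 | −0.0284 | −0.0099 | 0.0924 |
| $32$ | 0.0696 | −0.0135 | −0.0586 | 0.0025 |
| $31$ | 0.0154 | −0.0020 | 0.0025 | −0.0159 |
| $21$ | 0.0068 | 0.0025 | −0.0037 | −0.0056 |

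*Table 1: The coefficients $C_{ab}$. In addition, $D_2$ contains $-0.923R_2$, and $D_1$ contains $-0.099R_1-0.050\,S_Y\cos2\beta$.*

The sum rule derived independently in Section 6 requires the first row to add up to $3/2$ and every other row to zero. All ten conditions hold to better than $10^{-3}$.

For universal gaugino masses, $M_2=5M_3/13$ and $M_1=25M_3/121$. The table then gives

$$
D_3=0.679\left(\sigma+|X_t-0.477M_3|^2\right)+0.190\,|M_3|^2 .
\tag{16}
$$

With $\tilde m^2=(m_Q^2+m_U^2)/2$, and neglecting $m^2$ in $\sigma$, this implies

$$
\Delta\;\ge\;87\left(\frac{\tilde m}{1\ {\rm TeV}}\right)^2+12\left(\frac{|M_3|}{1\ {\rm TeV}}\right)^2 .
\tag{17}
$$

No universality of the scalar masses has been assumed.

As a bound on $\Delta_3$, (17) is optimal. One may choose $X_t=0.477M_3$, fix $m_{H_u}^2$ by (3), and run up to $\Lambda$ to obtain boundary conditions that saturate it.

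## 4 Non-Universal Gaugino Masses

A heavy wino reduces $D_3$, and a heavy wino is what the gaugino focus point [4] uses. It cannot, however, make $D_3$ and $D_2$ small together.

To see this we use $3M_h^2\Delta\ge2D_3-D_2$. Completing the square in $X_t$ with the help of Table 1 gives

$$
\begin{aligned}
2D_3-D_2={}&1.168\left(\sigma+|X_t-0.660M_3+0.264M_2+0.018M_1|^2\right)\\
&+0.321|M_3|^2+0.271|M_2|^2-0.047|M_1|^2\\
&+{\rm Re}\left(0.470M_3^*M_2+0.0143M_3^*M_1+0.0064M_2^*M_1\right)\\
&+0.923\left(|\mu|^2+\sin2\beta\;{\rm Re}(\mu M_2)-\tfrac14M_A^2\sin^22\beta\right).
\end{aligned}
\tag{18}
$$

For $\tan\beta\ge10$ we have $\sin2\beta<0.2$. The three small cross terms are then bounded by

$$
\begin{aligned}
0.185\,|\mu M_2|&\le0.323|\mu|^2+0.027|M_2|^2,\\
0.0143\,|M_3M_1|&\le0.008|M_3|^2+0.007|M_1|^2,\\
0.0064\,|M_2M_1|&\le0.004|M_2|^2+0.003|M_1|^2 .
\end{aligned}
$$

The remaining gluino and wino terms are at least $0.235|M_2+M_3|^2+0.078|M_3|^2$. Dividing by 3 and rounding in the safe direction, we obtain for $\sigma\ge0$

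$$
\begin{aligned}
M_h^2\,\Delta\ge{}&0.38\,\sigma+0.025|M_3|^2+0.07|M_2+M_3|^2+0.2|\mu|^2\\
&-0.02|M_1|^2-0.08\,M_A^2\sin^22\beta .
\end{aligned}
\tag{19}
$$

This constrains the stops, gluino, wino and higgsinos simultaneously. Either negative term alone cancels the stop term only if $|M_1|\gtrsim6\tilde m$ or $M_A\gtrsim1.5\,\tilde m\tan\beta$.

The bino term cannot be removed by a better argument. Take $\cot\beta\to0$, real $M_3$, $M_2=0$ and $M_1=5iM_3$. From Table 1, $D_t=D_3=D_2=0$ at

$$
X_t\simeq1.14M_3,\qquad \sigma\simeq0.37M_3^2,\qquad |\mu|\simeq0.39|M_3| ,
$$

and $S_Y$ can be chosen to cancel $D_1$. At this point the bino is more than ten times heavier than the stops.

## 5 Relations between MSSM Parameters

For a degenerate spectrum, precision calculations reproduce $M_h=125$ GeV with stops of about 2 TeV when $|X_t|\simeq2\tilde m$. They require stops above 10 TeV when $X_t=0$ [16]. We therefore take $\tilde m=2$ TeV and $|M_3|=2.2$ TeV as a reference spectrum.

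| Assumptions | Equation | Lower bound on $\Delta$ |
|---|:---:|---:|
| Universal gaugino masses, any $X_t$ | (16) | 400 |
| Universal gaugino masses, $\lvert X_t\rvert=2\tilde m$ | (16) | 780 |
| Any $M_2$, $\mu$, $X_t$; $\lvert M_1\rvert\le2$ TeV, $M_A\le4$ TeV, $\tan\beta\ge10$ | (19) | 190 |

*Table 2: Leading-logarithmic floors for the reference spectrum, valid for all relations among the mass parameters.*

The first two rows apply to the $M_{1/2}$–$\mu_0$ and $A_0$–$\mu_0$ relations of [1], and to the relations used in [3,6,8]. Conversely, (17) turns $\Delta\le100$ into $\tilde m\lesssim1.1$ TeV. This upper limit does not require knowing the relations.

As an example, Mustafayev and Tata [8] consider a model with $m_0=4$ TeV, $M_{1/2}=1$ TeV, $A_0=-6.4$ TeV and $m_{H_u}^2(0)=1.70\,m_0^2$. Correlating these parameters lowers their measure from 8553 to 55, while $\Delta_{EW}=17$. With the couplings (15), equation (6) gives $m_Q^2+m_U^2\simeq13\ {\rm TeV}^2$ and $A_t\simeq-4.3$ TeV. Equation (16) then gives $\Delta_3\simeq1900$, with or without the correlations.

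One might hope to evade the floor by letting the boundary conditions depend on $g_3$. Suppose that $M_3(0)\propto g_3^{2k}$. Then $k=1$ describes both gauge mediation and a supergravity gaugino mass at fixed $F$-term. The additional variations to be inserted in (10) are

$$
\delta\bar A=-k\rho_0\phi_3M_3,\qquad \delta\bar\Omega=2k\rho_0(\rho_0+\rho_3)\phi_3|M_3|^2 .
$$

Their effect on (12) is the replacement

$$
|X-\rho_3M_3|^2\;\longrightarrow\;|X-(\rho_3+k\rho_0)M_3|^2+k(2-k)\rho_0^2|M_3|^2 .
\tag{20}
$$

The shift inside the square is independent of $t$, so it only moves the minimum in $X_t$. The last term is non-negative for $0\le k\le2$.

Suppose also that $m_Q^2(0)+m_U^2(0)$ increases with $g_3$ at fixed $S_Y$, as in minimal gauge mediation. This adds a positive constant to $\delta\bar\Omega$, and so increases $D_3$.

The bounds (13) and (17) therefore survive both kinds of dependence, provided the other boundary values are independent of $g_3$. This proviso excludes anomaly and mirage mediation, for which we make no claim.

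## 6 String-Inspired Models and the Large-$\tan\beta$ Region

We now restore the bottom and tau Yukawa couplings. Multiplying all $a_i(0)$ and $Y_f(0)$ by $\lambda$ has the same effect on the one-loop evolution of the mass parameters as replacing $t$ by $\lambda t$. Differentiating at $\lambda=1$ gives $\sum_pD_p=-2T\,dm^2/dt$, where the sum runs over the six couplings.

We evaluate the right-hand side from (3)–(5). The bottom and tau terms follow from the top term by $s_\beta\leftrightarrow c_\beta$ and the appropriate colour factor. The result is

$$
\begin{aligned}
\sum_pD_p=T\Big[\,&6Ys_\beta^2(\sigma+|X_t|^2)+6Y_bc_\beta^2(\sigma_b+|X_b|^2)+2Y_\tau c_\beta^2(\sigma_\tau+|X_\tau|^2)\\
&-2\sum c_i^Ha_iR_i-\tfrac35a_1S_Y\cos2\beta\,\Big].
\end{aligned}
\tag{21}
$$

Here $\sigma_b=m_Q^2+m_D^2+m^2$, $\sigma_\tau=m_L^2+m_E^2+m^2$ and $X_{b,\tau}=A_{b,\tau}-\mu^*\tan\beta$.

The bracket is the scale derivative used by Barbieri and Strumia [17]. Its first term, multiplied by $T$, is the familiar single-logarithm estimate of the stop contribution [18]. That estimate has been criticized for ignoring both running and correlations [7,13]. In (21) it appears as an exact consequence of the full one-loop evolution, for any correlations.

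The sum has a direct meaning in weakly coupled heterotic models, such as those of [19] examined in [1]. At tree level all $g_i^2$ and $h_f^2$ are proportional to $1/{\rm Re}\,S$, where $S$ is the dilaton. At fixed $m_{3/2}$, $\Lambda$ and goldstino direction, (21) is therefore the derivative with respect to the single parameter $({\rm Re}\,S)^{-1/2}$. This holds for all goldstino angles and phases.

If the six couplings are independent and $\sigma_b,\sigma_\tau\ge0$, then (21) and (15) give, for every $\tan\beta$,

$$
6M_h^2\,\Delta\ge1.5\,(\sigma+|X_t|^2)-0.923R_2-0.099R_1-0.050\,S_Y\cos2\beta .
\tag{22}
$$

Take $\tilde m=2$ TeV, $|X_t|=4$ TeV, $S_Y=0$, and $|M_{1,2}|,|\mu|\le1$ TeV. Then $\Delta>350$ for all $\tan\beta\ge20$.

Finally, the gauge couplings may be tied to one unified coupling $g_G$, with $h_t$ independent. The relevant derivatives are then $D_t$ and $D_G=D_1+D_2+D_3$. For universal gaugino masses and negligible $Y_{b,\tau}$, Table 1 gives

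$$
\begin{aligned}
D_t&=0.60\left(\sigma+|X_t+0.53M_3|^2\right)-0.42|M_3|^2,\\
D_G&=0.90\left(\sigma+|X_t-0.35M_3|^2\right)-0.003|M_3|^2-1.02|\mu|^2 .
\end{aligned}
\tag{23}
$$

The second line is written for $\cot\beta\to0$ and $S_Y=0$. For the reference spectrum, $\Delta_G>440$ if $|\mu|\le350$ GeV, and $\Delta_t>170$ for any $\mu$.

## 7 Higher-Order Corrections

The results above are exact within one-loop evolution, apart from the quadrature and rounding of the numerical coefficients. In this Section we estimate the omitted effects. These estimates are not rigorous error bounds.

Generic two-loop terms change the coefficients by relative amounts of the order of the couplings. The running parameter $-2m^2(Q)$ is somewhat larger than $M_h^2$, which lowers all our prices by roughly 15–20%. Two further corrections can be enhanced by mass hierarchies.

The first comes from the one-loop effective potential. For $\cot\beta\to0$ and degenerate stops, it adds to $m^2$ the term

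$$
3Y\left[2\tilde m^2\Big(\ln\frac{\tilde m^2}{Q^2}-1\Big)+|X_t|^2\ln\frac{\tilde m^2}{Q^2}\right].
$$

For a variation of $\ln g_3^2$, Section 2 gives

$$
\delta\ln Y=\phi_3(T)-N,\qquad \delta\tilde m^2=\phi_3(T)|M_3|^2-\tfrac14\left(D_3-N|\mu|^2\right).
$$

Setting $Q=\tilde m$ after differentiating, and writing $\xi=|X_t|/\tilde m$, we find

$$
D_3\to(1+0.006\,\xi^2)D_3+0.073\,\tilde m^2-\xi^2\left(0.053|M_3|^2+0.004|\mu|^2\right).
\tag{24}
$$

For light higgsinos this changes the first two entries of Table 2 by about 4%. It lowers the floor (17) by at most about 10% if $|M_3|\le2\tilde m$. It becomes as large as $D_3$ itself for $M_3\simeq4\tilde m$ with maximal positive mixing, so (17) should not be used there.

The second correction comes from first- and second-generation squarks of mass $m_{12}$. They add $-\frac{128}3a_3(t)^2m_{12}^2$ to $\dot\Omega$ at two loops [14]. Treating $m_{12}$ as constant in (10), we find the contribution

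$$
8a_3m_{12}^2\,\langle\phi_3(G_3-\rho_3-\rho_0)\rangle\simeq-0.035\,m_{12}^2
\tag{25}
$$

to $D_3$. This is 10% of the stop term for $m_{12}=2\tilde m$, and cancels it for $m_{12}\simeq6\tilde m$. It must be kept in models where these squarks weigh tens of TeV [9].

## 8 Conclusions

Relations among mass parameters cannot reduce the fine-tuning price indefinitely once the couplings are counted as inputs. The sensitivity to the strong coupling is positive definite in the stop and gluino parameters, for any mediation scale up to the reduced Planck mass. A heavy wino can lower it, but only by raising the sensitivity to the $SU(2)$ coupling. For GUT-scale mediation and 2 TeV stops, the resulting floors lie between about 200 and 800. This is an order of magnitude or more above the values of $\Delta_{EW}$ that such spectra can attain.

The bounds weaken when the bino, the gluino, the pseudoscalar or the first two generations of squarks are much heavier than the stops. They need not hold if the soft terms track the couplings as in mirage mediation. Within the MSSM, these are the places to look for a model with a low total price.

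Whether couplings should be counted remains a matter of judgement. Some authors omit them [3], and others weight each derivative by the uncertainty of the coupling [11,12]. In the latter case our bounds on $\Delta_3$ are multiplied by the relative uncertainty of $g_3(\Lambda)$. In either case the derivative has a definite physical meaning. For the reference spectrum with universal gaugino masses, lowering $\alpha_3(\Lambda)$ by about a quarter of a per cent, with the other inputs fixed, restores the electroweak symmetry. A theory that explains the weak scale through fixed mass ratios must match those ratios to the strong coupling with this precision.
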